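\documentclass[a4paper,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Cosmological entanglement and the Kalb-Ramond field:
The exact range of the entropy in a bouncing universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paul and Banerjee argued, to first order in perturbation theory, that a Kalb-Ramond (KR) field raises the
upper bound on the entanglement entropy of scalar particles created in a symmetric bounce, and proposed this
as a test for the field. We treat the problem exactly, for every curvature coupling $\xi$ and for bounces of
arbitrary shape. Once the initial, minimal and final scale factors and a bound on the Hubble rate are fixed,
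the possible entropies of finitely many modes fill a box with explicit sides. Every point of the box is
produced by a smooth bounce, and no other point is. This determines when such data can reveal a KR field. For
a scalar of known late-time mass, in a universe that ends at least as large as it began, detection is
possible in a sufficiently deep bounce if and only if $\xi>1/12$. For $\xi\le1/12$, which includes minimal
coupling, any finite set of entropies produced with a KR field is reproduced exactly without one. At conformal
coupling we obtain an optimal inequality that turns one measured entropy into a lower bound on the KR term at
the bounce. For the scale factor of Paul and Banerjee we prove the enhancement at conformal coupling, and show
that their detection window at minimal coupling is covered without a KR field.
\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{guth} and bouncing cosmology \cite{bp} give different accounts of the early universe, but in
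both the changing geometry creates particles out of the vacuum \cite{parker,bd}. The particles appear in
entangled pairs of opposite momenta. Their entanglement survives after the geometry has settled down, so it
records the conditions under which they were created \cite{ball,mm}.

Such a record is of interest for the Kalb-Ramond (KR) field, the antisymmetric tensor of string theory
\cite{kr}, which can also be read as a source of torsion \cite{ms}. Its energy density falls as the sixth
power of the scale factor, and it may have been important at early times although it is negligible now. Paul
and Banerjee \cite{pb} coupled it to a quantum scalar in a symmetric bounce. They concluded that the largest
entanglement entropy $S$ is greater with the KR field than without it, both for conformal ($\xi=1/6$) and for
minimal ($\xi=0$) coupling to curvature. For one scale factor they proposed $0.17\lesssim S\lesssim2$ and
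$0.032\lesssim S\lesssim1.5$, respectively, as signals of the field (see also the review \cite{paul}).

Two things are missing from this proposal. The Bogolyubov coefficients are computed to first order, without
an error estimate, and they do not obey $|\alpha_k|^2-|\beta_k|^2=1$. Also, the shape of the bounce is taken as
known, whereas an observer would have to exclude the possibility that a different bounce produced the same
entropies. The question to be settled is therefore:
\begin{itemize}
\item Which entropies can a bounce produce, and which of them cannot be produced by any bounce without a KR
field?
\end{itemize}

The closest exact results are those of Visser \cite{visser} and of Boonserm and Visser \cite{bv}. They bound
the Bogolyubov coefficients of a single oscillator in terms of an auxiliary function, and some of their bounds
are saturated by discontinuous frequencies. A related bound on the rate of squeezing is given in \cite{cc}.
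For gravitons, Ageeva and Stepanov \cite{as} have recently constructed different histories with the same
spectrum, and have bounded the integrated production in a bounce from below. These works do not determine
which values several modes can take on one background, and this is what a test requires.

We determine that set for any finite number of modes (Theorem \ref{main}). Our upper bound is an instance of
Visser's, with a choice of variables adapted to the coupling $\xi$. The main new result is the converse: all
values below the bounds occur, exactly and simultaneously, on a single smooth bounce. From this we obtain the
critical coupling $\xi=1/12$ for detection (Theorem \ref{test}) and an optimal test at conformal coupling
(Theorem \ref{conf}). Proposition \ref{fixed} treats the scale factor of \cite{pb} without perturbation theory.

Section II describes the model and the class of bounces. Section III contains the quantization, the exact
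equations for the Bogolyubov coefficients, and the results on particle production and entanglement. Section IV
concludes, and the longer proofs are in the Appendix.

\section{The model and the classical background}

The metric is $ds^2=a^2(\eta)\,(d\eta^2-d\vec x^{\,2})$. An overdot denotes $d/d\eta$, and we write
$\Hc=\dot a/a$, $H=\Hc/a$ and $R=6\ddot a/a^3$. In a homogeneous and isotropic background the KR field strength
has the single component $H_{123}$, which the Bianchi identity forces to be constant. Raising its three indices
gives $\rho_{KR}=h_0/a^6$ with a constant $h_0\ge0$. With the quadratic coupling of \cite{pb}, the scalar
obeys
\begin{equation}
\big(\Box+m^2+\xi R+\alpha\rho_{KR}\big)\Phi=0 .
\label{kg}
\end{equation}
We put $\lambda=\alpha h_0$ and take $\lambda\ge0$. As in \cite{pb}, the scale factor is prescribed and
backreaction is neglected.

We normalize the final scale factor to one. Given $0<a_b<\min(a_-,1)$ and $0<H_*<\infty$, let
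$\Cl=\Cl(a_-,a_b,H_*)$ be the class of smooth functions $a(\eta)$ that are non-increasing for $\eta\le0$,
non-decreasing for $\eta\ge0$, and satisfy
\begin{equation}
a(-\infty)=a_-,\qquad a(0)=a_b,\qquad a(+\infty)=1,\qquad \dot a(\pm\infty)=0,\qquad |H|\le H_* .
\end{equation}
We call its members bounces. A bounce is symmetric if $a(-\eta)=a(\eta)$. The scale factor used in \cite{pb},
\begin{equation}
a(\eta)=1-\frac{\sigma^2}{2(\eta^2+\sigma^2)},
\label{pbscale}
\end{equation}
is a symmetric bounce with $a_b=1/2$.

\section{Quantization, Bogolyubov coefficients, particle production and entanglement entropy with a KR field}

\subsection{Quantizing the scalar field}

A Fourier mode $\Phi=e^{i\vec k\cdot\vec x}\chi(\eta)/a(\eta)$ of Eq.~(\ref{kg}) satisfies
\begin{equation}
\ddot\chi+\Big[\omega^2-p\,\frac{\ddot a}{a}\Big]\chi=0,\qquad
\omega^2(a)=k^2+m^2a^2+\frac{\lambda}{a^4},\qquad p=1-6\xi .
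\label{mode}
\end{equation}
At late times $\omega^2\to k^2+M^2$, where $M^2=m^2+\lambda$. Thus $M$ is the mass that a late observer
measures. By a \emph{mode} we mean a set of values $(k,m,\lambda,\xi)$ with $k>0$ and $M>0$. We shall use
\begin{equation}
q=p(1-p)=6\xi(1-6\xi),\qquad
\nu(a)=\frac{d\ln(a^{2p}\omega)}{d\ln a}=2p+\frac{m^2a^2-2\lambda a^{-4}}{\omega^2}.
\label{nu}
\end{equation}
The constant $q$ vanishes precisely for minimal and conformal coupling.

With $\Pi=\dot\chi-p\Hc\chi$, Eq.~(\ref{mode}) becomes $\dot\Pi=-p\Hc\Pi-(\omega^2-q\Hc^2)\chi$, in which
$\ddot a$ no longer appears. The combinations $f_\pm=(\omega\chi\pm i\Pi)/\sqrt{2\omega}$ then obey
\begin{equation}
\dot f_\pm=\mp i(\omega-\kappa)f_\pm+\big(\tfrac12\nu\Hc\pm i\kappa\big)f_\mp,\qquad
\kappa=\frac{q\Hc^2}{2\omega}.
\label{fpm}
\end{equation}
Since $\Hc\to0$ as $\eta\to\pm\infty$, in these limits $f_+$ and $f_-$ are the positive and negative frequency
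amplitudes of flat spacetime. They define the ``in'' and ``out'' particles. The field is taken in the
in-vacuum.

\subsection{Bogolyubov coefficients}

Write $f_+=Ae^{-i\vartheta}$ and $f_-=Be^{i\vartheta}$, with $\vartheta=\int_0^\eta(\omega-\kappa)\,d\eta$.
Equation (\ref{fpm}) is then equivalent to
\begin{equation}
\dot A=\Gamma B,\qquad \dot B=\bar\Gamma A,\qquad
\Gamma=\big(\tfrac12\nu\Hc+i\kappa\big)e^{2i\vartheta},
\label{AB}
\end{equation}
where a bar denotes complex conjugation. On a bounce $\Hc$ is bounded and integrable, so $\Gamma$ is integrable
and $A,B$ have limits at both ends. The in-mode has $(A,B)=(1,0)$ at $\eta=-\infty$, and the Bogolyubov
coefficients are $\alpha_k=A(\infty)$ and $\beta_k=B(\infty)$. The system conserves $|A|^2-|B|^2$, so
\begin{equation}
|\alpha_k|=\cosh r_k,\qquad |\beta_k|=\sinh r_k
\end{equation}
for a squeezing parameter $r_k\ge0$. We need the following standard estimate.

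\begin{lemma}\label{stab}
Let $\beta$ and $\tilde\beta$ be obtained from (\ref{AB}) with two functions $\Gamma$ and $\tilde\Gamma$ whose
$L^1$ norms are at most $L$. Then
\[
|\beta-\tilde\beta|\le(1+L)\,e^{2L}\sup_\eta\Big|\int_{-\infty}^\eta(\Gamma-\tilde\Gamma)\Big| .
\]
\end{lemma}

\pf Write (\ref{AB}) as $\dot\Psi=\mathcal M\Psi$ with $\Psi=(A,B)^T$. Then $\|\mathcal M\|=|\Gamma|$ and
$|\Psi|\le e^L$. With $E=\int_{-\infty}^\eta(\mathcal M-\tilde{\mathcal M})$, integration by parts gives
\[
\Psi-\tilde\Psi=E\Psi-\int_{-\infty}^\eta E\mathcal M\Psi
+\int_{-\infty}^\eta\tilde{\mathcal M}(\Psi-\tilde\Psi).
\]
The first two terms are together at most $(1+L)e^L\sup\|E\|$. Gronwall's inequality finishes the proof. \epf

By this lemma and dominated convergence, $\beta_k$ is continuous in $(k,m,\lambda)$ on a fixed bounce as long
as $M>0$, including at $k=0$.

\subsection{Production of scalar particles}

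The number of particles created in a mode is $n_k=\sinh^2r_k$. Define the \emph{ceiling} of the mode in the
class $\Cl$ by
\begin{equation}
\Theta(k,m,\lambda)=\frac12\left(\int_{a_b}^{a_-}+\int_{a_b}^{1}\right)
\sqrt{\nu^2(a)+\frac{q^2H_*^2a^2}{\omega^2(a)}}\;\frac{da}{a}.
\label{ceiling}
\end{equation}
Let $\Theta^0$ be the same expression with $H_*=0$. For minimal and conformal coupling, $\Theta=\Theta^0$.

\begin{theorem}\label{main}
Take $N$ modes, no two of which have proportional triples $(k^2,m^2,\lambda)$. Let $r_j$ be their squeezing
parameters and $\Theta_j$ their ceilings. Then
\begin{equation}
\big\{(r_1,\dots,r_N):\ a\in\Cl\big\}=[0,\Theta_1)\times\dots\times[0,\Theta_N).
\label{box}
\end{equation}
If $a_-=1$, every point of this box is produced by a symmetric bounce. If $r_j<\Theta_j^0$ for all $j$, the
bounce can in addition be chosen with $\sup|H|$ and $\sup|R|$ arbitrarily small.
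\end{theorem}

The hypothesis holds for any distinct momenta of one field. It also holds for one momentum and mass taken at
distinct values of $\lambda$.
\medskip

\noindent\emph{Proof that $r_k<\Theta$.} We follow the argument of \cite{visser}. The function
$r(\eta)=\operatorname{arsinh}|B|$ is locally Lipschitz, and (\ref{AB}) gives $\dot r\le|\Gamma|$ almost
everywhere. Using $|\Hc|\le H_*a$ and the monotonicity of $a$ on each side of the bounce,
\begin{equation}
r_k\le\int|\Gamma|\,d\eta=\frac12\int\sqrt{\nu^2+q^2\Hc^2/\omega^2}\;|\Hc|\,d\eta\le\Theta .
\label{chain}
\end{equation}
If $q\ne0$, the last inequality is strict, because $0<|H|<H_*$ on some interval.

If $q=0$, choose an open interval on which $\nu\Hc\neq0$. One exists because $\nu$ is a non-constant rational
function of $a$. Equality in the first step of (\ref{chain}) would require $B\ne0$ and
$\dot B/B=\bar\Gamma A/B>0$ on this interval, and hence also $\dot A/A=\Gamma B/A>0$. The phases of $A$ and
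$B$, and therefore that of $\Gamma$, would be constant. But the phase of $\Gamma$ grows at the rate
$2\omega>0$. \epf

The converse is proved in the Appendix. The scale factor has only a fixed amount of variation to spend, but it
can wait. We let it change mainly at the moments when all $N$ oscillators have suitable phases. Their
frequencies satisfy no fixed integer relation, so the phases can be selected independently, and the same
variation serves every mode. A fixed point argument then removes the remaining error.

Theorem \ref{main} has the following consequences.
\begin{itemize}
\item For $\xi=0$ and $a_-=1$ one has $\nu>0$, and the ceiling is given by
\begin{equation}
e^{2\Theta}=\frac{k^2+m^2+\lambda}{k^2a_b^4+m^2a_b^6+\lambda}.
\end{equation}
This decreases with $\lambda$. At minimal coupling the KR field lowers the ceiling of every mode.

\item For $\xi\ne0,1/6$ the ceiling diverges as $H_*\to\infty$. Minimal and conformal coupling are thus the
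only cases in which $a_-$ and $a_b$ alone limit the production. In these two cases the limit is approached by
bounces of arbitrarily small curvature, so no sudden transition is needed.

\item The dependence on $h_0$ follows no universal pattern. Fix $k>0$, $m>0$ and finitely many values of
$\lambda>0$. There is a symmetric bounce that creates particles in this mode at $\lambda=0$ and none at any of
those values. On other symmetric bounces $n_k$ has as many local maxima in $\lambda$ as one wishes.
\end{itemize}

\subsection{Entanglement between the produced particles}

In terms of out-particles, the in-vacuum of the pair $(\vec k,-\vec k)$ is a two-mode squeezed state. Its
reduced density operator has eigenvalues $\tanh^{2j}r_k/\cosh^2r_k$, $j=0,1,\dots$, and the von Neumann entropy
is \cite{ball,pb}
\begin{equation}
S_k=\Sigma(r_k),\qquad \Sigma(r)=\cosh^2r\,\log_2\cosh^2r-\sinh^2r\,\log_2\sinh^2r .
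\end{equation}
The function $\Sigma$ is an increasing bijection of $[0,\infty)$. By Theorem \ref{main}, the possible entropies
form exactly the box $\prod_j[0,\Sigma(\Theta_j))$.

From now on we take $a_-\le1$, which includes all symmetric bounces. Suppose that the entropies of one scalar
are measured at finitely many momenta. The hypothesis to be excluded is a scalar with $\lambda=0$ and the same
$\xi$ and $M$. By Theorem \ref{main}, the data exclude it in the class $\Cl$ \emph{if and only if}
\begin{equation}
S_k\ge\Sigma\big(\Theta(k,M,0)\big)\quad\text{for at least one measured }k .
\label{criterion}
\end{equation}
Comparing different momenta with each other gives no further information. We call the KR field
\emph{detectable} in $\Cl$ if it produces such data on some bounce of $\Cl$. This happens precisely when
$\Theta(k,m,\lambda)>\Theta(k,M,0)$ for some $k$.

\begin{theorem}\label{test}
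Let $\lambda>0$, $m\ge0$ and $a_-\le1$.

(i) If $\xi\le1/12$, then $\Theta(k,m,\lambda)<\Theta(k,M,0)$ for all $k$, $a_b$ and $H_*$. Any finite set of
entropies produced with the KR field is therefore reproduced exactly without it, by a bounce of the same class.

(ii) If $\xi>1/12$, then as $a_b\to0$ with all other parameters fixed,
\begin{equation}
\Theta(k,m,\lambda)-\Theta(k,M,0)=\min(24\xi-2,\,2)\,\ln\frac1{a_b}+O(1).
\label{gap}
\end{equation}
A KR field of any strength is therefore detectable, at any given momentum, when $a_b$ is small enough.
\end{theorem}

\pf Let $\nu,\omega$ refer to $(k,m,\lambda)$, and let $\nu_0,\omega_0$ refer to $(k,M,0)$.

(i) Here $p\ge1/2$, and Eq.~(\ref{nu}) gives
\[
-\nu<2-2p\le2p<\nu_0,\qquad \nu<2p+\frac{m^2a^2}{k^2+m^2a^2}<\nu_0 .
\]
Thus $|\nu|<\nu_0$. Also $\omega^2-\omega_0^2=\lambda(a^{-4}-a^2)\ge0$ for $a\le1$. The integrand of
(\ref{ceiling}) is therefore everywhere smaller with the KR field, and Theorem \ref{main} supplies the bounce.

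(ii) As $a\to0$ we have $\nu=2p-2+O(a^4)$ and $\nu_0=2p+O(a^2)$, while $a/\omega$ and $a/\omega_0$ are at most
$a/k$. The square roots in (\ref{ceiling}) equal $12\xi+O(a)$ and $|2-12\xi|+O(a)$, respectively. Integrating
their difference gives (\ref{gap}). \epf

Paul and Banerjee compare entropies after maximizing over the mass and the KR density. The ceilings can be
compared in the same way. The function $\nu$ lies between $2p$ and $2p+1$ when $\lambda=0$, and between $2p-2$
and $2p+1$ in general. Each endpoint is approached uniformly on $[a_b,1]$ when one term of $\omega^2$ dominates.
With $\mathcal L=\frac12\ln(a_-/a_b^2)$ we obtain, for every $k$,
\begin{equation}
\sup_m\Theta^0(k,m,0)=\max(12\xi-2,\,3-12\xi)\,\mathcal L,\qquad
\sup_{m,\lambda}\Theta^0(k,m,\lambda)=\max(12\xi,\,3-12\xi)\,\mathcal L .
\label{sup}
\end{equation}
Since $0\le\Theta-\Theta^0\le|q|H_*/k$, these are the exact suprema of $r_k$ for $\xi=0$ and $\xi=1/6$, and
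their limits as $H_*\to0$ for all other $\xi$. The second exceeds the first if and only if $\xi>1/8$. At
conformal coupling the KR field doubles the supremum, from $\mathcal L$ to $2\mathcal L$. At minimal coupling
both equal $3\mathcal L$.

At conformal coupling the test can be made without knowing $a_b$ or $H_*$.

\begin{theorem}\label{conf}
Let $\xi=1/6$ and $a_-\le1$, and put $\mathcal E=\lambda/a_b^4=\alpha a_b^2\rho_{KR}(a_b)$. On every bounce and
for every $k>0$,
\begin{equation}
e^{2r_k}<\Big(1+\frac{M^2}{k^2}\Big)\Big(1+\frac{\mathcal E}{k^2}\Big).
\label{master}
\end{equation}
Conversely, let $M>0$ and $\mathcal E\ge0$ be given. Any values $r_k\ge0$ that obey (\ref{master}) at finitely
many momenta are produced by a symmetric bounce and a pair $(m,\lambda)$ having these $M$ and $\mathcal E$.
\end{theorem}

\pf Now $\nu=d\ln\omega/d\ln a$, and $\omega^2$ is convex in $a$. Let $\omega_{\min}$ be the minimum of
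$\omega$ on $[a_b,1]$. Then
\[
e^{2\Theta}\le\frac{\omega^2(1)}{\omega_{\min}^2}\,\frac{\omega^2(a_b)}{\omega_{\min}^2},
\]
with equality when $a_-=1$. We have $\omega_{\min}^2\ge k^2+m^2a_b^2$, so $\omega_{\min}\ge k$ and
$\omega^2(a_b)\le\omega_{\min}^2+\mathcal E$. Together with $r_k<\Theta$, this proves (\ref{master}).

For the converse take $a_-=1$, $\lambda=\mathcal Ea_b^4$ and $m^2=M^2-\lambda$, and let $a_b\to0$. Then
$\omega^2(a_b)\to k^2+\mathcal E$ and $k\le\omega_{\min}\le\omega(\sqrt{a_b})\to k$. Hence $e^{2\Theta}$ tends
to the right side of (\ref{master}), and Theorem \ref{main} applies once $a_b$ is small enough. \epf

One measured entropy thus gives the optimal lower bound
\begin{equation}
\alpha a_b^2\rho_{KR}(a_b)>k^2\left[\frac{k^2e^{2r_k}}{k^2+M^2}-1\right],\qquad r_k=\Sigma^{-1}(S_k).
\label{lower}
\end{equation}
Without a KR field, (\ref{master}) reads
\begin{equation}
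n_k<\frac{M^4}{4k^2(k^2+M^2)} .
\label{free}
\end{equation}
A simple bounce with a KR field already violates this. Take $m=0$,
$a^{-4}=1+15\operatorname{sech}^2(\eta/\sigma)$ and $\lambda\sigma^2=1/20$. Equation (\ref{mode}) then describes
the P\"oschl-Teller well $-l(l+1)\sigma^{-2}\operatorname{sech}^2(\eta/\sigma)$ with $l=1/2$, for which
$n_k=\sin^2(\pi l)/\sinh^2(\pi\sigma\sqrt{k^2+M^2})$ \cite{ll}. At $k=M$ this gives
$n_k=1/\sinh^2(\pi/\sqrt{10})>0.72$, whereas (\ref{free}) requires $n_k<1/8$.

Finally we return to the background of \cite{pb}. The decimals below are rounded values of closed expressions.

\begin{proposition}\label{fixed}
Let the scale factor be (\ref{pbscale}), with any $\sigma>0$.

(i) For $\xi=1/6$, every mode has $S_k<1.48$ without the KR field and $S_k<3.45$ with it. For $m=0$ there is a
$\lambda>0$ such that $S_k>1.75$ for all sufficiently small $k$.

(ii) For $\xi=0$ and $\lambda=0$, the entropy takes every value in $(0,1.9]$ as $k$ and $m$ vary.
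\end{proposition}

The upper bounds in (i) are $\Sigma(\ln2)$ and $\Sigma(2\ln2)$, by (\ref{sup}). The rest is proved in the
Appendix. Part (i) establishes the enhancement that Paul and Banerjee proposed at conformal coupling. Part (ii)
shows that at minimal coupling an entropy between $0.032$ and $1.5$ is not by itself a signal of the KR field,
even on this background.

\section{Conclusion}

We have studied a quantum scalar coupled to a KR field in a bouncing FRW universe, without perturbation theory
and without fixing the shape of the bounce. The results are as follows.
\begin{enumerate}
\item The entropies of finitely many modes range over exactly the box $\prod_j[0,\Sigma(\Theta_j))$, with
$\Theta$ given by (\ref{ceiling}). Hence no test based on such data, and valid for all bounces of the class, is
stronger than (\ref{criterion}).

\item For a scalar of known late-time mass and $a_-\le1$, the KR field is detectable in a sufficiently deep
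bounce if and only if $\xi>1/12$. As a test that does not depend on the shape of the bounce, the proposal of
\cite{pb} therefore works at conformal coupling and fails at minimal coupling.

\item At conformal coupling the KR field doubles the largest possible squeezing parameter. A violation of
(\ref{free}) signals the field, and (\ref{lower}) bounds its strength at the bounce from below.
\end{enumerate}

These statements concern the model (\ref{kg}) on a prescribed background, with the field in the in-vacuum. The
upper bounds hold for the whole spectrum, but the converse concerns finitely many sharp momenta, and the
bounces used to prove it are long and finely modulated. A field equation for $a(\eta)$, a limit on the duration,
or knowledge of a continuous spectrum could allow further tests. We have not addressed how the entropy would be
measured.

\section{Appendix: Construction of the bounces and remaining proofs}

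Subsections A to D complete the proof of Theorem \ref{main}. They combine several known ideas: squeezing by
well-timed frequency jumps \cite{ja}, the steering of many systems by one control \cite{lk}, products of positive
kernels as in the proof of Kronecker's theorem in \cite{bj}, averaging through resonances \cite{lm}, and the
approximation of relaxed controls by rapid switching \cite{gam}. We prove each step in the form needed. The
targets $r_j\in[0,\Theta_j)$ are fixed throughout.

\subsection{Independence of the frequencies}

\begin{lemma}\label{indep}
For every nonzero $\mathbf n\in\mathbb Z^N$, the function $\sum_jn_j\omega_j(a)$ has finitely many zeros on
each compact interval of $a>0$.
\end{lemma}

\pf The function is analytic, so it suffices to show that it is not identically zero. With $y=a^2$ we have
$a^2\omega_j=\sqrt{Q_j(y)}$, where $Q_j=\lambda_j+k_j^2y^2+m_j^2y^3$. Let $Z_j$ be the set of complex roots of
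$Q_j$ of odd order. If $\lambda_j=0$, then $Z_j=\{-k_j^2/m_j^2\}$. If $\lambda_j>0$, the critical points of
$Q_j$ are real and $Q_j=\lambda_j+k_j^2y^2/3>0$ at each of them, so $Q_j$ has two or three roots, all simple.
In either case $Z_j$ determines $Q_j$ up to a constant factor. The sets $Z_j$ are therefore distinct.

Suppose that the $\sqrt{Q_j}$ obey a nontrivial linear relation, and take one with the fewest terms. It has at
least two. Some point lies in $Z_j$ for some of these terms but not for all. Analytic continuation around that
point changes the signs of just those terms. Adding the continued relation to the original gives a shorter
nontrivial relation, a contradiction. \epf

\subsection{A family of bounces}

Fix a smooth function $X(s)$ with $X=\ln a_-$ for $s\le-1$, $X(0)=\ln a_b$, $X=0$ for $s\ge1$, and $sX'(s)>0$
for $0<|s|<1$. A prime denotes $d/ds$. If $a_-=1$, take $X$ even. Any smooth function $u(s)$ with a positive
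lower bound defines a scale factor through
\begin{equation}
a=e^{X(s)},\qquad \eta=\int_0^su\,ds .
\end{equation}
It has $\Hc=X'/u$, and it belongs to $\Cl$ if $u\ge|X'|e^{-X}/H_*$. With $s$ as the independent variable, the
system (\ref{AB}) keeps its form, with
\begin{equation}
\Gamma_j=\Big(\frac{\nu_jX'}{2}+\frac{iK_j}{u}\Big)e^{2i\vartheta_j},\qquad
\vartheta_j'=\omega_ju-\frac{K_j}{u},\qquad K_j=\frac{q_jX'^2}{2\omega_j}.
\label{ssys}
\end{equation}
These $\Gamma_j$ vanish outside $[-1,1]$. For $\delta>0$ define
\begin{equation}
u_0=\sqrt{\frac{X'^2e^{-2X}}{H_*^2}+\delta^2},\quad
W_j=\frac{\nu_jX'}{2}+\frac{iK_j}{u_0},\quad
g_j=\frac{\bar W_j}{\sqrt{|W_j|^2+\delta^2}},\quad
G_j=\int_{-1}^1W_jg_j\,ds .
\label{defs}
\end{equation}
Note that $W_jg_j\ge0$ and $\sup|g_j|<1$. As $\delta\to0$, $X'^2/u_0$ increases to $H_*|X'|e^X$, so
$G_j\to\Theta_j$ by dominated convergence. Fix $\delta$ so that $G_j>r_j$ for all $j$.

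For $|c|<1$, the Poisson kernel $P(c,\theta)=(1-|c|^2)/|1-\bar ce^{2i\theta}|^2$ has mean $1$ over $\theta$, and
$P(c,\theta)e^{2i\theta}$ has mean $c$. For $t\in\mathbb C^N$ with all $|t_j|\le1$, set
\begin{equation}
F_t(s,\theta)=\prod_{j=1}^NP\big(t_jg_j(s),\theta_j\big).
\end{equation}
This function is smooth and lies between two positive constants that do not depend on $t$. Its means over
$\theta=(\theta_1,\dots,\theta_N)$ satisfy
\begin{equation}
\langle F_t\rangle=1,\qquad\langle F_te^{2i\theta_j}\rangle=t_jg_j .
\label{means}
\end{equation}
For $\epsilon>0$, define $\theta(s)$ and $U(s)$ by
\begin{equation}
\theta_j'=\omega_jU-\frac{K_j}{u_0},\qquad U=\frac1{\epsilon F_t(s,\theta)},\qquad\theta(0)=0 .
\label{feedback}
\end{equation}
The right side is smooth and bounded, so the solution exists for all $s$ and depends continuously on $t$. For
small $\epsilon$ we have $U\ge u_0$ for all $s$ and $t$.

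Finally, for an integer $\ell\ge2$, let $\varpi_\ell(s)\ge0$ be smooth and even, with period $1/\ell$ and mean
$1$, and let it vanish outside a fraction $1/\ell$ of each period. Our bounces are given by
\begin{equation}
u=u_0+(U-u_0)\,\varpi_\ell .
\label{u}
\end{equation}
Since $u\ge u_0$, they belong to $\Cl$. By Lemma \ref{stab}, their coefficients $\beta_j(t)$ are continuous in
$t$.

\subsection{Determination of the Bogolyubov coefficients}

We claim that, by taking first $\epsilon$ small and then $\ell$ large, we can make
\begin{equation}
\max_j\,\sup_t\Big|\beta_j(t)-\frac{\bar t_j}{|t_j|}\sinh\big(G_j|t_j|\big)\Big|
\label{claim}
\end{equation}
as small as we wish. The second term, read as zero at $t_j=0$, is the exact coefficient for
$\Gamma=t_jW_jg_j$, because this $\Gamma$ has constant phase. Both this function and $\Gamma_j$ are bounded in
modulus by $|W_j|$. By Lemma \ref{stab} it is enough to show that their primitives are uniformly close. We
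compare each of them with $W_je^{2i\theta_j}$.
\medskip

\emph{The limit $\epsilon\to0$.} We show that
\begin{equation}
\int_{-1}^sW_j\big(e^{2i\theta_j}-t_jg_j\big)\,ds\longrightarrow0
\label{avg}
\end{equation}
uniformly in $s\in[-1,1]$ and in $t$. The integrand equals $D/F_t$, where
$D(s,\theta)=W_j(e^{2i\theta_j}-t_jg_j)F_t$. By (\ref{means}), $D$ has zero mean over $\theta$. Since $D$ is
smooth,
\[
D=\sum_{\mathbf n\ne0}d_{\mathbf n}(s,t)\,e^{i\mathbf n\cdot\theta},\qquad
\sum_{\mathbf n\ne0}\sup_{s,t}|d_{\mathbf n}|<\infty .
\]
The coefficients do not depend on $\epsilon$ and $1/F_t$ is bounded, so it suffices to treat a single
$\mathbf n$. Put $\Omega=\sum_jn_j\omega_j$. Equation (\ref{feedback}) gives
\begin{equation}
\frac{\Omega}{F_t}\,e^{i\mathbf n\cdot\theta}
=\epsilon\Big(-i\frac d{ds}+\frac{\mathbf n\cdot K}{u_0}\Big)e^{i\mathbf n\cdot\theta}.
\label{ident}
\end{equation}
For $\zeta>0$, insert $1=\Omega^2/(\Omega^2+\zeta^2)+\zeta^2/(\Omega^2+\zeta^2)$ under the integral. In the
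first part use (\ref{ident}) and integrate by parts. The derivative falls on
$d_{\mathbf n}\Omega/(\Omega^2+\zeta^2)$, which is smooth and independent of $\epsilon$. Hence
\[
\Big|\int_{-1}^s\frac{d_{\mathbf n}e^{i\mathbf n\cdot\theta}}{F_t}\,ds\Big|
\le C_{\mathbf n,\zeta}\,\epsilon+C_{\mathbf n}\int_{-1}^1\frac{\zeta^2\,ds}{\Omega^2+\zeta^2},
\]
with constants independent of $s$, $t$ and $\epsilon$. By Lemma \ref{indep} and the strict monotonicity of $X$
on each half of $[-1,1]$, $\Omega$ has finitely many zeros there. The last integral thus tends to zero with
$\zeta$. Letting $\epsilon\to0$ and then $\zeta\to0$ proves (\ref{avg}).
\medskip

\emph{The limit $\ell\to\infty$ at fixed $\epsilon$.} The functions $1/u$ and $1/u_0$ are at most $1/\delta$,
and they differ on a subset of $[-1,1]$ of measure at most $2/\ell$. Thus $1/u\to1/u_0$ in $L^1(-1,1)$. Next,
\[
\int_0^s\omega_j(u-U)\,ds=\int_0^s\omega_j(U-u_0)(\varpi_\ell-1)\,ds=O(1/\ell)
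\]
by integration by parts, because $|\int_0^s(\varpi_\ell-1)\,ds|\le1/\ell$. Comparing (\ref{ssys}) with
(\ref{feedback}), we find that $\vartheta_j\to\theta_j$ uniformly on $[-1,1]$. Therefore
$\Gamma_j\to W_je^{2i\theta_j}$ in $L^1$. These limits are uniform in $t$, since $U$ and $U'$ are bounded
uniformly in $t$ at fixed $\epsilon$. This proves the claim.

\subsection{Reaching the targets exactly}

Define the continuous function $\Lambda(\beta)=(\bar\beta/|\beta|)\operatorname{arsinh}|\beta|$, with
$\Lambda(0)=0$. By (\ref{claim}) we can fix $\epsilon$ and $\ell$ so that
\begin{equation}
\Lambda\big(\beta_j(t)\big)=G_jt_j+e_j(t),\qquad|e_j(t)|\le G_j-r_j ,
\end{equation}
with $e_j$ continuous. The map
\begin{equation}
t_j\longmapsto\frac{ir_j-e_j(t)}{G_j}
\label{map}
\end{equation}
sends the compact convex set $\{|t_j|\le1\text{ for all }j\}$ into itself. By Brouwer's theorem it has a fixed
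point. There $\Lambda(\beta_j)=ir_j$, so $|\beta_j|=\sinh r_j$ for all $j$. This proves (\ref{box}).
\medskip

\emph{Symmetric bounces.} Let $X$ be even and let all $t_j$ be purely imaginary. Then
$W_j(-s)=-\overline{W_j(s)}$, so $t_jg_j(-s)=\overline{t_jg_j(s)}$ and $F_t(-s,-\theta)=F_t(s,\theta)$. By
uniqueness, the solution of (\ref{feedback}) is odd. Hence $U$ and $u$ are even, and the bounce is symmetric.

It follows that $\Gamma_j(-s)=-\overline{\Gamma_j(s)}$. Thus $\overline{\Psi(-s)}$ solves the system whenever
$\Psi(s)$ does, and the transfer matrix
\[
T=\begin{pmatrix}\alpha_j&\bar\beta_j\\ \beta_j&\bar\alpha_j\end{pmatrix},\qquad\det T=1,
\]
obeys $\bar T=T^{-1}$. This forces $\bar\beta_j=-\beta_j$, so $e_j(t)$ is imaginary. The map (\ref{map})
therefore preserves the cube of imaginary $t$, and it has a fixed point there.
\medskip

\emph{Small curvature.} Suppose that $r_j<\Theta_j^0$ for all $j$. Omit the terms $K_j/u_0$ in (\ref{defs}) and
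(\ref{feedback}), so that now $G_j\to\Theta^0_j$ as $\delta\to0$. Take $u=U$ in place of (\ref{u}). The terms
$K_j/u$ in (\ref{ssys}) are $O(\epsilon)$, so $\Gamma_j=W_je^{2i\theta_j}+O(\epsilon)$. The proof of
(\ref{avg}) and both fixed point arguments then apply for every sufficiently small $\epsilon$. Along the
solution,
\[
\Hc=\epsilon F_tX',\qquad
\frac d{d\eta}=\epsilon F_t\frac{\partial}{\partial s}+\sum_j\omega_j\frac{\partial}{\partial\theta_j}.
\]
Hence $\Hc$ and $\dot\Hc$ are uniformly $O(\epsilon)$, and so are $H$ and $R=6(\dot\Hc+\Hc^2)/a^2$. This
completes the proof of Theorem \ref{main}. \epf

\subsection{Proof of Proposition \ref{fixed}}

We use the trace formulas of Zakharov and Faddeev \cite{zf}, which were applied to cosmological particle
production in \cite{as}. Consider $-\psi_{\tau\tau}+V\psi=\mu^2\psi$, with a real potential $V\in L^1\cap L^2$
that has no bound states. Let $\mathcal N(\mu)=\ln(1+|\beta(\mu)|^2)$, which is minus the logarithm of the
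transmission probability. Then
\begin{equation}
\int_0^\infty\mathcal N\,d\mu=\frac\pi2\int V\,d\tau,\qquad
\int_0^\infty\mu^2\mathcal N\,d\mu\le\frac\pi8\int V^2\,d\tau .
\label{trace}
\end{equation}
The first formula is proved for integrable potentials in \cite{hm}. The inequality holds for smooth potentials
of compact support by the second trace formula, with or without bound states, and extends by Fatou's lemma.

Let $\mathcal N_*=\sup\mathcal N$. Among functions with values in $[0,\mathcal N_*]$ and integral $I$, the
second moment is least for the one equal to $\mathcal N_*$ on $[0,I/\mathcal N_*]$. Its value there is
$I^3/(3\mathcal N_*^2)$. With (\ref{trace}) this gives
\begin{equation}
\mathcal N_*^2\ge\frac{\pi^2}{3}\,\frac{\big(\int V\,d\tau\big)^3}{\int V^2\,d\tau}.
\label{peak}
\end{equation}

By rescaling we may set $\sigma=1$. We work at $k=0$; strict inequalities extend to small $k$ by the continuity
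noted after Lemma \ref{stab}. Write $b_j=4^{-j}\binom{2j}{j}$.
\medskip

(i) Let $\xi=1/6$ and $m=0$. The variables $\psi=\chi/a$ and $d\tau=d\eta/a^2$ bring (\ref{mode}) to the form
above, with $\mu^2=\lambda$ and $V=-a^3\ddot a=O(\tau^{-4})$. There is no bound state, because $1/a$ is a
positive solution at $\mu=0$. With $v=1/(1+\eta^2)$ we have $a=1-v/2$, $\dot a^2=v^3(1-v)$,
$\ddot a=v^2(4v-3)$ and $\int v^{j+1}d\eta=\pi b_j$. Therefore
\begin{align*}
\int V\,d\tau&=\int\dot a^2\,d\eta=\pi(b_2-b_3)=\frac\pi{16},\\
\int V^2\,d\tau&=\int a^4\ddot a^2\,d\eta
=\pi\Big(9b_3-42b_4+\frac{155}2b_5-\frac{145}2b_6+\frac{585}{16}b_7-\frac{19}2b_8+b_9\Big)
=\frac{395\pi}{16384}.
\end{align*}
Equation (\ref{peak}) gives $\mathcal N_*\ge2\pi^2/\sqrt{1185}>0.573$. For some $\lambda>0$ we thus have
$n_k>e^{0.573}-1$, and so $S_k>1.75$.
\medskip

(ii) Let $\xi=0$ and $\lambda=0$. Now take $\psi=a^{1/2}\chi$ and $d\tau=a\,d\eta$. Then $\mu=m$ and
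$V=\frac32\ddot a/a^3-\frac34\dot a^2/a^4=O(\tau^{-4})$. The positive solution $a^{3/2}$ at $\mu=0$ excludes
bound states. Put $\eta=\tan\phi/\sqrt2$ and $c=\cos^2\phi$, with $|\phi|<\pi/2$. Then
\[
a=\frac1{1+c},\qquad V=6c^2(c^2+4c-3),\qquad d\tau=\frac{d\phi}{\sqrt2\,c\,(1+c)} .
\]
Using polynomial division, $\int c^jd\phi=\pi b_j$ and $\int d\phi/(1+c)=\pi/\sqrt2$, we find
\begin{align*}
\int V\,d\tau&=3\sqrt2\,\pi\big(b_2+3b_1-6+3\sqrt2\big)=\frac{9\pi}8\big(16-11\sqrt2\big)>1.567,\\
\int V^2\,d\tau&=18\sqrt2\,\pi\big(b_6+7b_5+3b_4-27b_3+36b_2-36b_1+36-18\sqrt2\big)\\
&=18\sqrt2\,\pi\Big(\frac{26451}{1024}-18\sqrt2\Big)<30.01 .
\end{align*}
Equation (\ref{peak}) gives $\mathcal N_*>0.649$, so $S_k>1.9$ for some $m>0$ and all small $k$. Since
$\mathcal N$ is integrable, the entropy also takes arbitrarily small values. It is continuous on the connected
set $k,m>0$, and therefore takes every value in $(0,1.9]$. \epf

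\end{document}
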